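\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nr}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of moment estimates for vector-valued chaoses of order two
based on variables with log-concave tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Meller's two-sided estimate for the moments of
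$L_q$-valued chaoses of order two generated by Weibull variables. The proof works
for all symmetric variables with log-concave tails, in every Banach space, and
with numerical constants. In this generality the estimate was recently obtained
by Zhao. The only theorem we quote is Lata{\l}a's estimate for chaoses of order
one. We pass from vector to real coefficients by discarding, for each functional,
one event of exponentially small probability. Real coefficients are then treated
by rounding.

\smallskip\noindent
\textbf{\textit{Keywords:}} Random chaoses; Weak and strong moments;
Logarithmically concave tails

\noindent\textbf{\textit{AMS MSC 2010:}} 60E15
\end{abstract}

\section{Introduction}

A decoupled chaos of order $d$ is a random element
\[
S=\sum_{i_1,\ldots,i_d\le n}a_{i_1,\ldots,i_d}X^1_{i_1}\cdots X^d_{i_d},
\]
where the real variables $X^k_i$ are independent and the coefficients lie in a
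real Banach space $(F,\nr{\cdot})$. One would like to know
$\nr{S}_p=(\E\nr{S}^p)^{1/p}$ up to a factor that is independent of $p$, of $n$
and of the coefficients. We consider this question for symmetric variables with
logarithmically concave tails (LCT), which means that each function
$t\mapsto-\ln\Pro(|X^k_i|\ge t)$ is convex on $[0,\infty)$. Examples are random
signs, Gaussian variables, and Weibull variables with shape parameter $r\ge1$.

For real coefficients the answer is known in every order. It was found by Gluskin
and Kwapie\'n \cite{GK} for $d=1$, by Lata{\l}a \cite{L99} for $d=2$, by Adamczak
and Lata{\l}a \cite{AL} for $d=3$, and by Meller \cite{M26} for all $d$. The
Gaussian case of arbitrary order goes back to \cite{L06}.

For vector coefficients, Lata{\l}a \cite{L96} settled $d=1$. Adamczak, Lata{\l}a
and Meller \cite{ALM1,ALM2} obtained Gaussian estimates in a class of spaces
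containing $L_q$ and conjectured that they hold in all Banach spaces. This was
confirmed by Bednorz, Martynek and Meller \cite{BMM} for $d=2$ and by Zhao
\cite{Z1} for all $d$. The main theorem of Meller's paper \cite{M25} is a
two-sided estimate for $d=2$, $F=L_q$ and Weibull variables. Its proof combines
entropy bounds, chaining, the Gaussian correlation inequality and decompositions
of the index set. Zhao \cite{Z2} has since proved the estimate for all variables
with LCT in any Banach space, as a case of a convex-order comparison valid in
every order. He constructs couplings called bridges, by means of a random erasure
and Strassen's theorem, tensorizes them, and then quotes the formula for real
coefficients. The proof of that formula in \cite{M26} relies in turn on
\cite{L96}.

We study the chaos of order two,
\[
S=\sum_{i,j\le n}a_{ij}X_iY_j,
\]
and show that the estimates of \cite{M25} follow quickly from the order-one
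theorem of \cite{L96} alone. The estimate we prove is contained in \cite{Z2},
whose results are broader; our contribution is the proof. It needs no chaining, no
couplings and no geometry of $F$, and it does not assume the case of real
coefficients.

The main idea is as follows. Applying the order-one theorem in $X$ leaves the
supremum, over functionals $f$ of norm at most one, of the $p$th moment of $f(S)$
with respect to $X$. This supremum is a random function of $Y$, and estimating it
occupies most of \cite{M25}. But a $p$th moment of a linear form in $X$ survives
the removal of any event of probability $C^{-p}$. For each $f$ we remove the event
on which the $p$th moment of $f(S)$ with respect to $Y$ is unusually large. The
order-one theorem, now applied in $Y$, controls what remains. To our knowledge
this argument has not been used before. Conditional use of the order-one theorem
is standard (see \cite[Lemma 3.1]{M25}), and families of functionals depending on
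a point of $\R^n$ also occur, in the form of nets, in the entropy estimates of
\cite{ALM1,M25}.

Section \ref{s:main} contains the notation, the statements and the easy lower
bound. In Section \ref{s:red} we carry out the argument just described. Section
\ref{s:real} treats real coefficients, and Section \ref{s:proof} combines the two
steps. The quoted theorem and its immediate consequences are in the appendix,
which is followed by a short glossary.

\section{Notation, conventions and main results}\label{s:main}

We write $a\lesssim b$ if $a\le Cb$ for a numerical constant $C$, and $a\approx b$
if $a\lesssim b\lesssim a$. The unit ball of $F^*$ is $B^*(F)$, and $|\cdot|$ is
the Euclidean norm. Throughout, $p\ge1$, and $X=(X_i)_{i\le n}$,
$Y=(Y_j)_{j\le n}$ are independent vectors with independent symmetric coordinates
with LCT. We put $N^X_i(t)=-\ln\Pro(|X_i|\ge t)$ and normalize the variables by
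\begin{equation}\label{norm}
\inf\{t\ge0: N_i^X(t)\ge1\}=1.
\end{equation}
Let
\[
\hat N^X_i(t)=\begin{cases}t^2,&|t|\le1,\\ N^X_i(|t|),&|t|>1,\end{cases}
\qquad
B^X_p=\Big\{x\in\R^n:\sum_i\hat N^X_i(x_i)\le p\Big\}.
\]
The same normalization and notation apply to $Y$. For a vector $z$ and a real
matrix $(b_{ij})$ define
\[
\nr{z}_{X,p}=\sup_{x\in B^X_p}\ip{x}{z},\qquad
\nr{(b_{ij})}_{X,Y,p}=\sup_{x\in B^X_p,\ y\in B^Y_p}\sum_{ij}b_{ij}x_iy_j .
\]
The set $B^X_p$ is compact and invariant under sign changes of coordinates. Hence
the first supremum is attained, and $\nr{z}_{X,p}$ is a nondecreasing function of
$|z_1|,\ldots,|z_n|$.

Convexity of $N_i^X$ and \eqref{norm} give
\begin{equation}\label{lin}
\hat N_i^X(t)\ge|t|\quad\text{for }|t|>1,
\end{equation}
and also $\hat N^X_i(t/u)\le\hat N^X_i(t)/u$ for all $t$ and $u\ge1$. Thus
\begin{equation}\label{incl}
\{x:|x|\le1\}\subset B^X_p,\qquad B^X_{up}\subset uB^X_p\quad(u\ge1).
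\end{equation}
Integrating the tail bound \eqref{lin} we get $\E X_i^2\le1+4/e\le3$ and
$\E X_i^4\le1+64/e\le27$. By independence and symmetry,
\begin{equation}\label{24}
\E\ip{b}{X}^2\le3|b|^2,\qquad \E\ip{b}{X}^4\le27|b|^4\qquad(b\in\R^n).
\end{equation}
All these facts hold for $Y$ as well.

Given $a_{ij}\in F$, let $A(x,y)=\sum_{ij}a_{ij}x_iy_j$ and $S=A(X,Y)$. The
expression that describes the moments of $S$ is
\begin{align*}
W(p)={}&\E\nr{S}+\sup_{x\in B^X_p}\E\nr{A(x,Y)}+\sup_{y\in B^Y_p}\E\nr{A(X,y)}\\
&+\sup_{f\in B^*(F)}\bigg\lVert\bigg(\sqrt{\sum\nolimits_jf(a_{ij})^2}\bigg)_i\bigg\rVert_{X,p}
+\sup_{f\in B^*(F)}\nr{(f(a_{ij}))}_{X,Y,p}.
\end{align*}
The lower bound is known \cite[Proposition 2.1]{M25}. We include a proof for
completeness.

\begin{proposition}\label{p:lower}
In every Banach space $F$ we have $W(p)\lesssim\nr{S}_p$.
\end{proposition}

\begin{proof}
The first term of $W(p)$ is at most $\nr{S}_p$. Theorem \ref{t:lat} for the
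seminorm $x\mapsto\nr{A(x,Y)}_p$ gives
\[
\sup_{x\in B^X_p}\nr{A(x,Y)}_p\lesssim\nr{S}_p .
\]
This bounds the second term, and the third is symmetric to it. The fifth term
equals the supremum of $\nr{A(x,y)}$ over $B^X_p\times B^Y_p$. It is bounded in
the same way, because $\sup_{y\in B^Y_p}\nr{A(x,y)}\lesssim\nr{A(x,Y)}_p$ by
Theorem \ref{t:lat}.

For the fourth term fix $f\in B^*(F)$ and let $Z_i=\sum_jf(a_{ij})Y_j$. By
\eqref{incl} and \eqref{gk} with $p=1$ we have
$(\sum_jf(a_{ij})^2)^{1/2}\lesssim\E|Z_i|$. By Jensen's inequality and
\eqref{gk}, used conditionally on $Y$,
\[
\nr{(\E|Z_i|)_i}_{X,p}\le\E\nr{Z}_{X,p}\lesssim\nr{f(S)}_p\le\nr{S}_p.\qedhere
\]
\end{proof}

Our aim is to prove the converse inequality.

\begin{theorem}\label{t:main}
Let the variables $X_i,Y_j$ be independent and symmetric, with LCT and normalized
by \eqref{norm}. Let the $a_{ij}$ belong to any real Banach space $F$. Then for
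every $p\ge1$
\begin{equation}\label{main}
\Big\lVert\sum_{ij}a_{ij}X_iY_j\Big\rVert_p\approx W(p).
\end{equation}
Moreover, for a numerical constant $C$,
\begin{equation}\label{tails}
\Pro\big(\nr{S}>CW(p)\big)\le e^{-p},\qquad
\Pro\big(\nr{S}\ge W(p)/C\big)\ge e^{-Cp}.
\end{equation}
\end{theorem}

The main theorem of \cite{M25} (Theorem 2.6 there) is the following special case.
There the constants are allowed to depend on $q$.

\begin{theorem}\label{t:weibull}
Let $r,q\ge1$ and $a_{ij}\in L_q(V,\mu)$. Let $X_i,Y_j$ be independent and
symmetric, with $\Pro(|X_i|\ge t)=\Pro(|Y_j|\ge t)=\exp(-t^r)$ for $t\ge0$. Then
\eqref{main} holds for every $p\ge1$, with constants independent of $r$ and $q$.
\end{theorem}

\begin{proof}
The function $t^r$ is convex and satisfies \eqref{norm}, so Theorem \ref{t:main}
applies with $F=L_q(V,\mu)$.
\end{proof}

\begin{remark}
Theorem \ref{t:main} also contains the other moment bounds of \cite{M25}: the one
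for subgaussian $Y_j$, the one with an additional term, and the one for Hilbert
spaces (Theorems 2.2, 2.4 and 2.7 there). For the first, note that the subgaussian
constant is at least $\E Y_j^2/2\gtrsim1$. Exchanging $X$ and $Y$ in Proposition
\ref{p:lower} shows that the mirror image of the fourth term may be added to
$W(p)$. This gives the six-term form of the estimate stated in \cite{Z2}.
\end{remark}

\section{Reduction to chaoses with real coefficients}\label{s:red}

Consider the seminorms on $\R^n$
\[
\varphi(x)=\E\nr{A(x,Y)},\qquad \psi(y)=\E\nr{A(X,y)}.
\]
The following proposition replaces the chaining and decomposition arguments of
\cite{M25}. It is equivalent, up to constants, to the case $d=2$ of
\cite[(2.6)]{Z2} for variables with LCT.

\begin{proposition}\label{p:red}
Let $\sigma=\sup_{f\in B^*(F)}\nr{f(S)}_p$. Then
\[
\nr{S}_p\lesssim\nr{\varphi(X)}_p+\nr{\psi(Y)}_p+\sigma .
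\]
\end{proposition}

\begin{proof}
Choose a finite set $D\subset B^*(F)$ such that $\nr{v}\le2\max_{f\in D}|f(v)|$
for all $v$ in the span of the $a_{ij}$. Let $\lambda=16\kappa^2$, where $\kappa$
is the constant in \eqref{reg}, and define
\[
G_f=\{x\in\R^n:\nr{f(A(x,Y))}_p\le\lambda\sigma\},\qquad
M(x,y)=\max_{f\in D}|f(A(x,y))|\,\ind_{G_f}(x).
\]
Fubini's theorem and Markov's inequality give $\Pro(X\notin G_f)\le\lambda^{-p}$.

Fix $y\in\R^n$ and $f\in D$. The variable $\xi=f(A(X,y))$ is a linear form in $X$,
so by the Cauchy--Schwarz inequality and \eqref{reg},
\[
\nr{\xi\ind_{\{X\notin G_f\}}}_p\le\nr{\xi}_{2p}\,\Pro(X\notin G_f)^{1/(2p)}
\le2\kappa\lambda^{-1/2}\nr{\xi}_p=\tfrac12\nr{\xi}_p .
\]
Hence $\nr{\xi}_p\le2\nr{\xi\ind_{\{X\in G_f\}}}_p\le2\nr{M(X,y)}_p$. The last
quantity does not depend on $f$. Therefore \eqref{ws}, applied to $X$, gives
\begin{equation}\label{inX}
\nr{A(X,y)}_p\lesssim\psi(y)+\max_{f\in D}\nr{f(A(X,y))}_p
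\le\psi(y)+2\nr{M(X,y)}_p .
\end{equation}

Now fix $x\in\R^n$. The variable $M(x,Y)$ is at most $\nr{A(x,Y)}$. It is a
maximum of absolute values of linear forms in $Y$, and by the definition of $G_f$
each of these forms has $L_p$ norm at most $\lambda\sigma$. So \eqref{ws}, applied
to $Y$, gives
\begin{equation}\label{inY}
\nr{M(x,Y)}_p\lesssim\varphi(x)+\lambda\sigma .
\end{equation}
Take $L_p$ norms in \eqref{inX} with respect to the law of $Y$, and in \eqref{inY}
with respect to the law of $X$. By Fubini's theorem,
\[
\nr{S}_p\lesssim\nr{\psi(Y)}_p+\nr{M(X,Y)}_p
\lesssim\nr{\psi(Y)}_p+\nr{\varphi(X)}_p+\lambda\sigma.\qedhere
\]
\end{proof}

\section{Expectation of the supremum of a certain linear process}\label{s:real}

It remains to estimate $\sigma$, which involves only real coefficients. The bound
we need is due to Lata{\l}a \cite[Corollary 3]{L99}, and a reader willing to quote
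it may go on to Section \ref{s:proof}. We give a direct proof. The device of
rounding linear forms and bounding the entropy of the result is borrowed from the
partial colouring method of discrepancy theory \cite{Beck,Spencer}. The last step
is a standard weighted union bound.

\begin{lemma}\label{l:real}
For a real matrix $(b_{ij})$ let $Z_i=\sum_jb_{ij}Y_j$ and
$r_i=(\sum_jb_{ij}^2)^{1/2}$. Put $R=\nr{(r_i)_i}_{X,p}$ and
$K=\nr{(b_{ij})}_{X,Y,p}$. Then
\[
\E\nr{Z}_{X,p}\lesssim R+K.
\]
\end{lemma}

\begin{proof}
Zero rows affect neither side, and the matrix need not be square. So we may assume
that all $r_i>0$ and, by homogeneity, that $R=p$. Put $\tau_i=\max(r_i,1)$ and
$u_i=r_i/\tau_i=\min(r_i,1)$. Then
\begin{equation}\label{usum}
s:=\sum_iu_i^2\le p .
\end{equation}
Indeed, if $s>p$, then $x=\sqrt{p/s}\,u$ belongs to $B^X_p$, and
$R\ge\sum_ix_ir_i\ge\sqrt{ps}>p$.

Let $m_i$ be $Z_i/\tau_i$ rounded to an integer towards zero, and let
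$\delta_i=Z_i-\tau_im_i$. For each integer vector $k$ fix $x^k\in B^X_p$ such that
$\sum_ix^k_i\tau_ik_i=\nr{(\tau_ik_i)_i}_{X,p}$. Two applications of the triangle
inequality give
\begin{equation}\label{split}
\nr{Z}_{X,p}\le\ip{x^m}{Z}+2\nr{\delta}_{X,p}.
\end{equation}

\emph{The rounding error.} Let $v_i=\min(1,|Z_i|/\tau_i)$. If $r_i\ge1$ then
$|\delta_i|\le r_i$, and otherwise $|\delta_i|\le v_i$. Since $v_i\le1$,
\eqref{lin} shows that $|t|v_i\le\hat N^X_i(t)+v_i^2$ for every $t\in\R$. Hence
$\nr{v}_{X,p}\le p+\sum_iv_i^2$, and by \eqref{24} and \eqref{usum},
\begin{equation}\label{err}
\E\nr{\delta}_{X,p}\le R+p+3\sum_iu_i^2\le5R .
\end{equation}

\emph{The main term.} Give the integer vector $k$ the weight
$w(k)=\prod_i(u_i^2/2)^{|k_i|}$. Summing geometric series we get
\[
\sum_kw(k)\le\prod_i(1+2u_i^2)\le e^{2p}.
\]
Since $|m_i|\le(Z_i/\tau_i)^4$, \eqref{24} gives $\E|m_i|\le27u_i^4$, and so
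\[
\E\ln\frac1{w(m)}\le\sum_i27u_i^4\ln\frac2{u_i^2}\le54\sum_iu_i^2\le54p .
\]
For fixed $x\in B^X_p$ the variable $\ip{x}{Z}$ is a linear form in $Y$. By
\eqref{gk} and \eqref{reg} there is a numerical constant $C_0$ such that
$\nr{\ip{x}{Z}}_l\le C_0K\max(1,l/p)$ for all $l\ge1$. Put $\theta=p/(2eC_0K)$.
Using $l^l\le e^l\,l!$ we obtain
\[
\E e^{\theta\ip{x}{Z}}\le\sum_{l\ge0}\frac1{l!}\Big(\frac{\max(p,l)}{2e}\Big)^l
\le e^p+\sum_{l\ge1}2^{-l}\le e^{2p}.
\]
A sum of positive terms is at least any one of them, so
\[
\theta\ip{x^m}{Z}\le\ln\frac1{w(m)}+\ln\sum_kw(k)e^{\theta\ip{x^k}{Z}} .
\]
Take expectations and apply Jensen's inequality to the last logarithm. The three
preceding estimates give $\theta\,\E\ip{x^m}{Z}\le54p+2p+2p$, that is,
$\E\ip{x^m}{Z}\lesssim K$. Together with \eqref{split} and \eqref{err} this proves
the lemma.
\end{proof}

\section{Proof of the main result}\label{s:proof}

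\begin{proof}[Proof of Theorem \ref{t:main}]
In view of Propositions \ref{p:lower} and \ref{p:red}, \eqref{main} will follow
once we bound $\nr{\varphi(X)}_p$, $\nr{\psi(Y)}_p$ and $\sigma$ by $CW(p)$. Since
$\E\varphi(X)=\E\psi(Y)=\E\nr{S}$, Theorem \ref{t:lat} gives
\[
\nr{\varphi(X)}_p+\nr{\psi(Y)}_p\lesssim
\E\nr{S}+\sup_{x\in B^X_p}\varphi(x)+\sup_{y\in B^Y_p}\psi(y),
\]
and these are the first three terms of $W(p)$.

Next fix $f\in B^*(F)$ and use the notation of Lemma \ref{l:real} with
$b_{ij}=f(a_{ij})$. Apply \eqref{gk} conditionally on $Y$, then Theorem
\ref{t:lat} to the seminorm $y\mapsto\lVert(\sum_jb_{ij}y_j)_i\rVert_{X,p}$, and
then the lemma:
\[
\nr{f(S)}_p\lesssim\big(\E\nr{Z}_{X,p}^p\big)^{1/p}
\lesssim\E\nr{Z}_{X,p}+K\lesssim R+K .
\]
The numbers $R$ and $K$ are bounded by the last two terms of $W(p)$. This proves
\eqref{main}.

The first inequality in \eqref{tails} follows from Markov's inequality. By
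\eqref{incl} we have $W(2p)\le4W(p)$, so $\nr{S}_{2p}\le C_1\nr{S}_p$ for a
numerical constant $C_1$. The Paley--Zygmund inequality for $\nr{S}^p$ now gives
$\Pro(\nr{S}\ge\nr{S}_p/2)\ge\frac14C_1^{-2p}$, which implies the second
inequality.
\end{proof}

\appendix
\section{Appendix}

Here is the order-one theorem on which the paper rests. It is
\cite[Theorem 1]{L96}; see also \cite[Lemma 5.9]{AL}. The version for seminorms
follows from the one for norms by passing to a quotient.

\begin{theorem}[Lata{\l}a]\label{t:lat}
Let $X_1,\ldots,X_n$ be independent symmetric variables with LCT satisfying
\eqref{norm}. For every seminorm $\rho$ on $\R^n$ and every $p\ge1$,
\[
\nr{\rho(X)}_p\approx\E\rho(X)+\sup_{x\in B^X_p}\rho(x).
\]
\end{theorem}

We use three consequences of it. The first is the Gluskin--Kwapie\'n estimate
\cite{GK}.

\begin{corollary}
There is a numerical constant $\kappa$ such that, under the same assumptions, for
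all $t\in\R^n$, all $l,p\ge1$ and every finite nonempty $T\subset\R^n$,
\begin{gather}
\nr{\ip{t}{X}}_p\approx\nr{t}_{X,p},\label{gk}\\
\nr{\ip{t}{X}}_l\le\kappa\max(1,l/p)\nr{\ip{t}{X}}_p,\label{reg}\\
\Big\lVert\max_{t\in T}|\ip{t}{X}|\Big\rVert_p\lesssim
\E\max_{t\in T}|\ip{t}{X}|+\max_{t\in T}\nr{\ip{t}{X}}_p.\label{ws}
\end{gather}
\end{corollary}

\begin{proof}
For \eqref{gk} take $\rho(x)=|\ip{t}{x}|$, and note that
$\E\rho(X)\le\sqrt3\,|t|\le\sqrt3\nr{t}_{X,p}$ by \eqref{24} and \eqref{incl}.
Inequality \eqref{reg} follows from \eqref{gk} and \eqref{incl}. For \eqref{ws}
take $\rho(x)=\max_{t\in T}|\ip{t}{x}|$. Its supremum over $B^X_p$ is
$\max_{t\in T}\nr{t}_{X,p}$, to which \eqref{gk} applies.
\end{proof}

\section{Glossary}
\begin{itemize}
\item $A(x,y)$, $S$ -- the bilinear map $\sum_{ij}a_{ij}x_iy_j$ and its value at
$(X,Y)$,
\item $B^X_p$ -- the set $\{x:\sum_i\hat N^X_i(x_i)\le p\}$, with support function
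$\nr{\cdot}_{X,p}$,
\item $\nr{\cdot}_{X,Y,p}$ -- the supremum of a bilinear form over
$B^X_p\times B^Y_p$,
\item $W(p)$ -- the five-term expression of Section \ref{s:main},
\item $\varphi(x)$, $\psi(y)$ -- the means of $\nr{A(x,Y)}$ and $\nr{A(X,y)}$,
\item $\sigma$ -- the weak moment $\sup_{f\in B^*(F)}\nr{f(S)}_p$.
\end{itemize}

\end{document}
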